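\documentclass[preprint,11pt,a4paper]{elsarticle}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{microtype}
\biboptions{numbers,sort&compress}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{laguerretheorem}{Laguerre's theorem}
\newtheorem*{gracetheorem}{Grace's theorem}
\newtheorem*{gktheorem}{Gantmacher--Krein theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\WW}{\mathcal W}

\begin{document}

\begin{frontmatter}

\title{Tur\'an inequalities of all orders for Jacobi and Hahn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

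\begin{abstract}
We prove an endpoint principle for the higher order Tur\'an inequalities.
For any positive normalization of the Jacobi polynomials, a Jensen polynomial
of the sequence is real-rooted at every point of $[-1,1]$ as soon as it is
real-rooted at the two endpoints. The same holds for the eigenvectors of a
birth--death matrix with convex quadratic spectrum.
As applications, we show that the Jacobi and Hahn polynomials, normalized at
an endpoint, satisfy the Tur\'an inequalities of order $d$ if and only if
$\beta-\alpha\in\{0,1,\ldots,d-2\}\cup(d-2,\infty)$, and that all extended
Tur\'an expressions of these Jacobi polynomials are nonnegative on $[-1,1]$
if and only if $\beta-\alpha$ is a nonnegative integer.
The case $d=2$ for Jacobi polynomials is Gasper's theorem of 1972.
The proof rests on a maximum principle.
\end{abstract}

\begin{keyword}
Tur\'an inequality \sep Jacobi polynomial \sep Hahn polynomial
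\sep Jensen polynomial \sep maximum principle
\MSC[2020] 33C45 \sep 26C10 \sep 30C15 \sep 35B50
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\mathcal P=(P_j(x))_{j\geq0}$ be a sequence of real functions.
Its \emph{Jensen polynomials} and its \emph{extended Tur\'an expressions}
\cite{CGV} are
\begin{align}
 \mathscr J_{m,d}(\mathcal P;x,t)
 &=\sum_{j=0}^{d}\binom dj P_{m+j}(x)\,t^j,
 &&m\geq0,\ d\geq2,\label{eq:jensen}\\
 \mathscr T_{m,n}(\mathcal P;x)
 &=\sum_{j=0}^{2n}\frac{(-1)^{n+j}}{j!(2n-j)!}
 P_{m+j}(x)P_{m+2n-j}(x),
 &&m\geq0,\ n\geq1.\label{eq:turan}
\end{align}
A nonzero real polynomial is \emph{hyperbolic} if all its zeros are real.
We call a polynomial $\sum_{j=0}^df_jt^j$ \emph{strictly hyperbolic} if it has
degree $d$ or $d-1$ and all its zeros are real and simple. This means that it
has $d$ distinct zeros on the real projective line, so it is an open condition
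on $(f_0,\ldots,f_d)$.

As in \cite{GORZ}, the \emph{Tur\'an inequalities of order $d$} at the point
$x$ assert that \eqref{eq:jensen} is hyperbolic in $t$.
For $d=2$, this is the inequality $P_{m+1}^2\geq P_mP_{m+2}$.
For $d=3$, it is
\begin{align}\label{eq:cubic}
 4(P_{m+1}^2-P_mP_{m+2})(P_{m+2}^2-P_{m+1}P_{m+3})
 \geq(P_{m+1}P_{m+2}-P_mP_{m+3})^2.
\end{align}
The inequalities of order $2n$ imply $\mathscr T_{m,n}\geq0$;
see Lemma~\ref{lem:apolar}.

Zero-free regions of Tur\'an expressions have received much recent attention.
Chasse, Grabarek, and Visontai \cite{CGV} evaluated \eqref{eq:turan} for the
Chebyshev polynomials and conjectured its weak Hurwitz stability for three
other families. Shi \cite{Shi} proved the Bell and Laguerre cases, and Newton
and Zeng \cite{NZ} proved the Bessel case.
Gao and Liu \cite{GaoLiu} and Shi and Xiao \cite{SX} treated other
determinants of Tur\'an type.

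The subject began on the interval of orthogonality, with the inequality of
Tur\'an \cite{Turan} for the Legendre polynomials.
Szeg\H{o} \cite{Sz48}, following P\'olya, derived it for the ultraspherical,
Laguerre, and Hermite polynomials from generating functions with only real
zeros. Patrick \cite{Patrick} obtained $\mathscr T_{m,n}\geq0$ for these
families, and Dimitrov \cite{Dimitrov} obtained \eqref{eq:cubic}.
The Laguerre theorem of \cite{Shi} also rests on the zeros of a generating
function.

The Jacobi polynomials have proved harder. For $\alpha,\beta>-1$, write
\begin{align*}
 \mathcal R=(R_j(x))_{j\geq0},\qquad
 R_j(x)=\frac{P_j^{(\alpha,\beta)}(x)}{P_j^{(\alpha,\beta)}(1)}.
\end{align*}
The Tur\'an determinants of Karlin and Szeg\H{o} \cite{KS} cover the case
$\alpha=\beta$. Szeg\H{o} \cite{Sz62} proved the inequality of order two for
$\beta\geq|\alpha|$. Gasper \cite{Gas71,Gas72} then showed that it holds on
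$[-1,1]$ exactly when $\beta\geq\alpha$.
For later work on Tur\'an's inequality, see \cite{Szwarc,Kahler,KR}.
To our knowledge, the range of parameters has not been determined for any
order $d\geq3$.

We determine this range for every order by reducing the problem to the two
endpoints. The reduction holds for every positive normalization, and it has a
discrete counterpart. A \emph{birth--death matrix} on $\{0,\ldots,K\}$ is an
operator
\begin{align}\label{eq:bd}
 (\mathcal Au)(x)=p_x\bigl(u(x+1)-u(x)\bigr)+q_x\bigl(u(x-1)-u(x)\bigr),
\end{align}
where $p_K=q_0=0$ and all other $p_x,q_x$ are positive.
Let $0=\lambda_0<\cdots<\lambda_K$ be the eigenvalues of $-\mathcal A$, and let
$u_0,\ldots,u_K$ be corresponding eigenvectors with $u_j(0)>0$.
The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $m\geq0$, $d\geq2$, and $c_m,\ldots,c_{m+d}>0$.
\begin{enumerate}
\item[\rm(i)] Let $\alpha,\beta>-1$ and $P_j=c_jP_j^{(\alpha,\beta)}$.
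If $\mathscr J_{m,d}(\mathcal P;x,\cdot)$ is hyperbolic for $x=1$ and $x=-1$,
then it is strictly hyperbolic for every $x\in(-1,1)$.
\item[\rm(ii)] Let $m+d\leq K$ and $P_j=c_ju_j$. Suppose that there are
$A\geq0$, $B\in\R$, and $\mu\geq0$ such that
\begin{align}\label{eq:spectrum}
 \lambda_{m+j}=A(\mu+j)^2+B(\mu+j),\qquad 0\leq j\leq d.
\end{align}
If $\mathscr J_{m,d}(\mathcal P;x,\cdot)$ is hyperbolic for $x=0$ and $x=K$,
then it is hyperbolic for every $x\in\{0,\ldots,K\}$.
\end{enumerate}
\end{theorem}

Write $(a)_j=a(a+1)\cdots(a+j-1)$ and
$a^{\underline j}=a(a-1)\cdots(a-j+1)$, and set
\begin{align*}
 \WW_d=\{0,1,\ldots,d-2\}\cup(d-2,\infty).
\end{align*}
Table~\ref{tab:families} records what Theorem~\ref{thm:main} gives for some
classical families, in the notation of \cite{KLS}.
For each fixed $m$, its last column is the necessary and sufficient condition
for the inequalities of order $d$ to hold on all of $[-1,1]$ or
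$\{0,\ldots,K\}$.

\begin{table}[htbp]
\caption{Tur\'an inequalities of order $d$. Here $\alpha,\beta>-1$, $\nu>0$,
$0<p<1$, and $m+d\leq K$.}
\label{tab:families}
\centering
\small
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lccl@{}}
\hline
Polynomial & Value at $x=1$ or $0$ & Modulus at $x=-1$ or $K$ & Condition\\
\hline
Jacobi $R_j(x)$ & $1$ & $(\beta+1)_j/(\alpha+1)_j$ & $\beta-\alpha\in\WW_d$\\
Jacobi $P_j^{(\alpha,\beta)}(x)$ & $(\alpha+1)_j/j!$ & $(\beta+1)_j/j!$
 & $\alpha,\beta\in\WW_d$\\
Gegenbauer $C_j^{(\nu)}(x)$ & $(2\nu)_j/j!$ & $(2\nu)_j/j!$
 & $2\nu-1\in\WW_d$\\
\hline
Hahn $Q_j(x;\alpha,\beta,K)$ & $1$ & $(\beta+1)_j/(\alpha+1)_j$
 & $\beta-\alpha\in\WW_d$\\
Dual Hahn $Q_x(j;\alpha,\beta,K)$ & $1$
 & $(K+\beta)^{\underline j}/(\alpha+1)_j$ & none\\
Krawtchouk $K_j(x;p,K)$ & $1$ & $(1/p-1)^j$ & none\\
\hline
\end{tabular}
\end{table}

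We state the first and fourth rows separately, together with the consequence
for \eqref{eq:turan}.

\begin{theorem}\label{thm:jacobi}
Let $\alpha,\beta>-1$, $m\geq0$, and $d\geq2$.
Then $\mathscr J_{m,d}(\mathcal R;x,\cdot)$ is hyperbolic for all
$x\in[-1,1]$ if and only if $\beta-\alpha\in\WW_d$. In that case it is strictly
hyperbolic for $-1<x<1$.
If $m+d\leq K$, the same equivalence holds for the Hahn polynomials
$Q_j(x;\alpha,\beta,K)$ on $\{0,\ldots,K\}$.
\end{theorem}

\begin{theorem}\label{thm:extended}
Let $\alpha,\beta>-1$. If $\beta-\alpha\in\WW_{2n}$, then
$\mathscr T_{m,n}(\mathcal R;x)>0$ for all $m\geq0$ and $-1<x<1$.
Moreover, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\beta-\alpha\in\mathbb Z_{\geq0}$;
\item[\rm(b)] $\mathscr T_{m,n}(\mathcal R;x)\geq0$ for all $m\geq0$, $n\geq1$,
and $x\in[-1,1]$;
\item[\rm(c)] for every $x\in[-1,1]$, the series $\sum_{j\geq0}R_j(x)t^j/j!$
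belongs to the Laguerre--P\'olya class, that is, it is a locally uniform limit
of hyperbolic polynomials.
\end{enumerate}
\end{theorem}

Taking $d=2$ in Theorem~\ref{thm:jacobi} gives a new proof of Gasper's
characterization. Taking $d=3$ shows that $\mathcal R$ satisfies
\eqref{eq:cubic} on $[-1,1]$ if and only if $\beta=\alpha$ or
$\beta\geq\alpha+1$.
For a fixed $n\geq2$, Theorem~\ref{thm:extended} leaves a gap.
By \eqref{eq:Tendpoint} below, nonnegativity of
$\mathscr T_{m,1},\ldots,\mathscr T_{m,n}$ forces $\beta-\alpha\in\WW_{n+1}$,
and we do not decide the nonintegral values in $(n-1,2n-2)$.

The idea of the proof is that $t^m\mathscr J_{m,d}(\mathcal P;x,t)$ solves an
elliptic equation in $(t,x)$. If two of its zeros in $t$ collided, the region
between them would be a bounded nodal domain, which the maximum principle
forbids. The ingredients are classical. The equation is the biaxially
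symmetric potential equation, which Koornwinder \cite{Koornwinder} used for
product formulas. Arguments with nodal domains go back to Courant
\cite[Chapter~VI]{CH}. The deformation in Lemma~\ref{lem:heat} is the one
familiar from the de Bruijn--Newman constant \cite{CSV}.

We need two standard results on zeros of polynomials;
see \cite[Chapters~3 and~5]{RS}.

\begin{laguerretheorem}
Let $\tau\geq0$ and $\sigma>0$. If $\sum_jf_jt^j$ is hyperbolic, then so are
$\sum_je^{-\tau j^2}f_jt^j$ and $\sum_jf_jt^j/(\sigma)_j$.
\end{laguerretheorem}

\begin{gracetheorem}
Let $f$ and $g$ be complex polynomials of degree $d$ such that
$\sum_{j=0}^d(-1)^jg^{(j)}(0)f^{(d-j)}(0)=0$.
Then every closed half-plane containing all zeros of $g$ contains a zero
of $f$.
\end{gracetheorem}

Section~\ref{sec:proof-i} establishes an abstract endpoint principle and
deduces Theorem~\ref{thm:main}~(i).
Section~\ref{sec:proof-ii} applies the same principle to birth--death matrices.
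Section~\ref{sec:applications} analyzes the endpoints and proves
Theorems~\ref{thm:jacobi} and~\ref{thm:extended}.

\section{Proof of Theorem~\ref{thm:main}~(i)}\label{sec:proof-i}

Let $I=[a,b]$, and let $\varphi_0,\ldots,\varphi_d$ be continuous real
functions on $I$. We consider the following two conditions.
\begin{enumerate}
\item[(S)] We have $\varphi_j(b)>0$. The function $\varphi_j$ has exactly
$m+j$ zeros in $I$, all in $(a,b)$, and it changes sign at each of them.
The zeros of $\varphi_j$ and $\varphi_{j+1}$ strictly interlace.
\item[(M)] There is $\mu\geq0$, with $\mu>0$ if $m>0$, that has the following
property. Let
\begin{align}\label{eq:V}
 V(t,x)=\sum_{j=0}^d\gamma_jt^{\mu+j}\varphi_j(x),\qquad\gamma_j\in\R,
\end{align}
and let $\Omega$ be a bounded, relatively open subset of $(0,\infty)\times I$,
with closure $\overline\Omega$ in $[0,\infty)\times I$.
If $V$ vanishes on $\overline\Omega\setminus\Omega$, then $V$ vanishes
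on $\Omega$.
\end{enumerate}
For $\tau\geq0$, define
\begin{align*}
 J_\tau(x,t)=\sum_{j=0}^d\binom dje^{-\tau j^2}\varphi_j(x)t^j,
 \qquad J(x,t)=J_0(x,t).
\end{align*}
Both conditions are preserved when the $\varphi_j$ are multiplied by positive
constants. They are also preserved by the reflection
\begin{align}\label{eq:reflection}
 \varphi_j(x)\longmapsto(-1)^{m+j}\varphi_j(a+b-x),
\end{align}
which replaces $J(x,t)$ by $(-1)^mJ(a+b-x,-t)$.

Assume (S), and let $\xi$ be the $r$th zero of $\varphi_j$ from the right.
To the right of $\xi$, the function $\varphi_{j-1}$ has $r-1$ zeros and
$\varphi_{j+1}$ has $r$ zeros. Hence, for $x\neq\xi$ close to $\xi$,
\begin{align}\label{eq:signs}
 \varphi_{j-1}(\xi)\varphi_j(x)(x-\xi)>0\quad(j\geq1),\qquad
 \varphi_{j+1}(\xi)\varphi_j(x)(x-\xi)<0\quad(j<d).
\end{align}
In particular, consecutive $\varphi_j$ have no common zero, and
$\varphi_{j-1}(\xi)\varphi_{j+1}(\xi)<0$ if $0<j<d$.

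\subsection{Two deformation lemmas}

The first lemma shows that the deformation separates multiple zeros.
It is well known in other forms; compare \cite{CSV}.

\begin{lemma}\label{lem:heat}
Let $f(t)=\sum_{j=0}^df_jt^j$ be hyperbolic, with $f_0f_d\neq0$.
Then $f^{[\tau]}(t)=\sum_je^{-\tau j^2}f_jt^j$ has $d$ simple real zeros for
every $\tau>0$.
\end{lemma}

\begin{proof}
By Laguerre's theorem, $f^{[\tau]}$ is hyperbolic for all $\tau\geq0$.
Suppose that $\tau_0>0$ and that $f^{[\tau_0]}$ has a zero $t_0$ of
multiplicity $\rho\geq2$. Then $t_0\neq0$.
The polynomials $g_\tau=\partial_t^{\rho-2}f^{[\tau]}$ are hyperbolic, so
\begin{align*}
 L(\tau):=g_\tau'(t_0)^2-g_\tau(t_0)g_\tau''(t_0)\geq0,\qquad\tau\geq0.
\end{align*}
We have $g_{\tau_0}(t_0)=g_{\tau_0}'(t_0)=0$, and thus $L(\tau_0)=0$.
Since
$\partial_\tau f^{[\tau]}=-(t^2\partial_t^2+t\partial_t)f^{[\tau]}$, we obtain
\begin{align*}
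 \partial_\tau g_\tau(t_0)\big|_{\tau=\tau_0}=-t_0^2g_{\tau_0}''(t_0).
\end{align*}
Therefore $L'(\tau_0)=t_0^2g_{\tau_0}''(t_0)^2>0$. This is impossible at an
interior minimum of $L$.
\end{proof}

The second lemma provides a starting point for the deformation.

\begin{lemma}\label{lem:large}
Assume {\rm(S)}. If $\tau$ is sufficiently large, then $J_\tau(x,\cdot)$ is
hyperbolic for every $x\in I$.
\end{lemma}

\begin{proof}
Since $I$ is compact, it suffices to prove this in a neighborhood of a given
point $x_*\in I$. Let $E=\{j:\varphi_j(x_*)\neq0\}$. As $\tau\to\infty$,
\begin{align*}
 e^{-\tau j^2}J_\tau(x,\pm e^{2\tau j})
 =\sum_{i=0}^d\binom di(\pm1)^ie^{-\tau(i-j)^2}\varphi_i(x)
 \longrightarrow\binom dj(\pm1)^j\varphi_j(x)
\end{align*}
uniformly on $I$. Hence, for all $x$ in a neighborhood of $x_*$, all large
$\tau$, and all $j\in E$, the number $J_\tau(x,\pm e^{2\tau j})$ has the sign
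of $(\pm1)^j\varphi_j(x_*)$.

Let $j<j'$ be consecutive elements of $E$. By \eqref{eq:signs}, either
$j'=j+1$, or $j'=j+2$ and $\varphi_j(x_*)\varphi_{j'}(x_*)<0$.
Consider the intervals
\begin{align*}
 (e^{2\tau j},e^{2\tau j'})\quad\text{and}\quad(-e^{2\tau j'},-e^{2\tau j}).
\end{align*}
The polynomial $J_\tau(x,\cdot)$ has opposite signs at the ends of one of them
in the first case, and of both in the second.
This yields $\max E-\min E$ distinct real zeros.
If $\min E\neq0$, then $\min E=1$, and there is a further zero in
$(-e^{2\tau},e^{2\tau})$.
Thus $J_\tau(x,\cdot)$ is a nonzero real polynomial of degree at most $d$ with
at least $\max E\geq d-1$ real zeros. It is therefore hyperbolic.
\end{proof}

\subsection{Collisions of zeros}

In the next two lemmas, we assume (S) and that $J(x,\cdot)$ is hyperbolic for
every $x\in I$. Let $Z(x)$ be the number of zeros of $\varphi_d$ in $[a,x]$.
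On the set
\begin{align*}
 U=\{(t,x)\in[0,\infty)\times I:J(x,t)\neq0\},
\end{align*}
define
\begin{align*}
 N(t,x)=Z(x)+\#\{\text{zeros of }J(x,\cdot)\text{ in }(t,\infty)\},
\end{align*}
where zeros are counted with multiplicity. The function $N$ is nonincreasing
in $t$. The term $Z(x)$ accounts for the zeros that pass through infinity.

\begin{lemma}\label{lem:count}
The function $N$ is locally constant on $U$.
\end{lemma}

\begin{proof}
Let $(t,\xi)\in U$. If $\varphi_d(\xi)\neq0$, then $Z$ is constant near $\xi$,
and the $d$ zeros of $J(x,\cdot)$ are real and depend continuously on $x$.
Hence $N$ is constant near $(t,\xi)$.

Suppose that $\varphi_d(\xi)=0$. Then $J(\xi,\cdot)$ has degree $d-1$.
As $x\to\xi$, all but one of the zeros of $J(x,\cdot)$ converge to the zeros of
$J(\xi,\cdot)$. For $x\neq\xi$ near $\xi$, the sum of all $d$ zeros is
$-d\varphi_{d-1}(x)/\varphi_d(x)$.
By \eqref{eq:signs}, the remaining zero tends to $+\infty$ as $x\uparrow\xi$,
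and to $-\infty$ as $x\downarrow\xi$.
So it is counted in $N$ for $x<\xi$ and is not counted for $x>\xi$.
On the other hand, near $\xi$ we have $Z(x)=Z(\xi)-1$ for $x<\xi$ and
$Z(x)=Z(\xi)$ for $x\geq\xi$. The two changes cancel.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem:collision}
Assume also {\rm(M)}. Suppose that $x_0>a$ and that $J(x_0,\cdot)$ has a
positive multiple zero. Then $J(x,\cdot)$ has a positive multiple zero for
every $x<x_0$ sufficiently close to $x_0$.
\end{lemma}

\begin{proof}
Let $t_0>0$ be a multiple zero of $J(x_0,\cdot)$. Choose $0<t_-<t_0<t_+$ so
that $t_0$ is its only zero in $[t_-,t_+]$. Since the multiplicity is at least
two, there is an integer $r$ such that
\begin{align}\label{eq:level}
 Z(x_0)\leq N(t_+,x_0)<r<N(t_-,x_0).
\end{align}
By monotonicity, $N(\cdot,x_0)$ never takes the value $r$. Define
\begin{align*}
 \Omega=\{(t,x)\in U:t>0,\ x<x_0,\ N(t,x)=r\}.
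\end{align*}
By Lemma~\ref{lem:count}, this set is relatively open in $(0,\infty)\times I$.

We first show that $\Omega$ is bounded. Otherwise there are
$(t_i,x_i)\in\Omega$ with $t_i\to\infty$ and $x_i\to x_*\leq x_0$.
Take $T>0$ larger than all zeros of $J(x_*,\cdot)$.
For large $i$, Lemma~\ref{lem:count} and \eqref{eq:level} give
\begin{align*}
 r=N(t_i,x_i)\leq N(T,x_i)=N(T,x_*)=Z(x_*)\leq Z(x_0)<r,
\end{align*}
which is absurd.

We next show that $V(t,x)=t^\mu J(x,t)$ vanishes on
$\overline\Omega\setminus\Omega$.
Suppose that $(t,x)\in\overline\Omega\setminus\Omega$ and $V(t,x)\neq0$.
Then $(t,x)\in U$, and $N(t,x)=r$ by Lemma~\ref{lem:count}.
Hence $x<x_0$. Since $(t,x)\notin\Omega$, it follows that $t=0$.
As $V(0,x)\neq0$, we must have $\mu=0$, and so $m=0$.
Then $\varphi_0$ has no zeros, and $\{0\}\times I\subseteq U$.
By Lemma~\ref{lem:count},
\begin{align*}
 r=N(0,x)=N(0,x_0)\geq N(t_-,x_0)>r,
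\end{align*}
which is again absurd.

Condition (M) now shows that $V$ vanishes on $\Omega$. But $V$ has no zeros in
$\Omega$, so $\Omega$ is empty.
For $x<x_0$ close to $x_0$, Lemma~\ref{lem:count} and \eqref{eq:level} give
$N(t_+,x)<r<N(t_-,x)$. Since $N(\cdot,x)$ omits the value $r$, it jumps by at
least two at some point of $(t_-,t_+)$. That point is a multiple zero of
$J(x,\cdot)$.
\end{proof}

\begin{proposition}\label{prop:principle}
Assume {\rm(S)} and {\rm(M)}. If $J(a,\cdot)$ and $J(b,\cdot)$ are hyperbolic,
then $J(x,\cdot)$ is hyperbolic for every $x\in I$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of all $\tau>0$ such that $J_\tau(x,\cdot)$ is
hyperbolic for every $x\in I$. It is nonempty by Lemma~\ref{lem:large}.
No $J_\tau(x,\cdot)$ is the zero polynomial, and a nonzero limit of hyperbolic
polynomials of degree at most $d$ is hyperbolic.
Hence $\Sigma$ is closed in $(0,\infty)$.

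We show that $\Sigma$ is open. Fix $\tau\in\Sigma$.
Since consecutive $\varphi_j$ have no common zero, the point $t=0$ is never a
multiple zero of $J_\tau(x,t)$ or of $t^dJ_\tau(x,1/t)$.
Thus multiple zeros cannot accumulate at $0$ or at $\infty$, and the set
\begin{align*}
 X=\{x\in I:J_\tau(x,\cdot)\text{ has a positive multiple zero}\}
\end{align*}
is closed. By Lemma~\ref{lem:heat}, we have $a\notin X$.
If $X$ were nonempty, its least element would contradict
Lemma~\ref{lem:collision}, applied to the functions $e^{-\tau j^2}\varphi_j$.
So $X$ is empty. By the reflection \eqref{eq:reflection}, there are no negative
multiple zeros either.
Therefore $J_\tau(x,\cdot)$ is strictly hyperbolic for every $x\in I$.
Strict hyperbolicity is an open condition and $I$ is compact, so $\Sigma$
contains a neighborhood of $\tau$.

It follows that $\Sigma=(0,\infty)$. Letting $\tau\to0$ finishes the proof.
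\end{proof}

\subsection{The maximum principle and proof of Theorem~\ref{thm:main}~(i)}

Write $\theta=t\partial_t$, and set
\begin{align*}
 \mathcal L=(1-x^2)\partial_x^2
 +\bigl(\beta-\alpha-(\alpha+\beta+2)x\bigr)\partial_x
 +\theta^2+(\alpha+\beta+1)\theta.
\end{align*}
The differential equation of the Jacobi polynomials
\cite[Eq.~(4.2.1)]{Szego} says that
\begin{align}\label{eq:PDE}
 \mathcal L\bigl(t^jP_j^{(\alpha,\beta)}(x)\bigr)=0,\qquad j\geq0.
\end{align}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}~(i)}]
Let $I=[-1,1]$ and $\varphi_j=c_{m+j}P_{m+j}^{(\alpha,\beta)}$, so that
$J(x,t)=\mathscr J_{m,d}(\mathcal P;x,t)$.
Condition (S) holds by \cite[Theorems~3.3.1 and~3.3.2]{Szego}.
In Step~1, we verify (M) and obtain hyperbolicity.
In Step~2, we exclude multiple zeros.

\medskip
\noindent\textbf{Step 1: Condition (M) holds with $\mu=m$.}
Let $V$ and $\Omega$ be as in (M), with $V=0$ on
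$\overline\Omega\setminus\Omega$. Suppose that $V$ does not vanish identically
on $\Omega$. After a change of sign, we may assume that
$\max_{\overline\Omega}V>0$. Choose $\varepsilon>0$ with
$\varepsilon\max_{\overline\Omega}t<\max_{\overline\Omega}V$, and put
$W=V+\varepsilon t$. Then $W$ attains its maximum over $\overline\Omega$ at a
point $(t_0,x_0)\in\Omega$. At this point, $\theta W=0$ and $\theta^2W\leq0$.

If $-1<x_0<1$, then also $\partial_xW=0$ and $\partial_x^2W\leq0$.
If $x_0=1$, then $\partial_xW\geq0$, and the terms of $\mathcal LW$ with
derivatives in $x$ reduce to $-2(\alpha+1)\partial_xW$.
If $x_0=-1$, then $\partial_xW\leq0$, and these terms reduce to
$2(\beta+1)\partial_xW$.
In all three cases, $\mathcal LW(t_0,x_0)\leq0$. However, by \eqref{eq:PDE},
\begin{align*}
 \mathcal LW(t_0,x_0)=\varepsilon(\alpha+\beta+2)t_0>0.
\end{align*}
This contradiction proves (M). By Proposition~\ref{prop:principle},
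$J(x,\cdot)$ is hyperbolic for every $x\in[-1,1]$.

\medskip
\noindent\textbf{Step 2: The zeros are simple for $-1<x<1$.}
We claim that the discriminant of $J$ with respect to $t$, which is a
polynomial in $x$, is not identically zero.
Otherwise $J=H^\rho G$ in $\R[x,t]$, where $\rho\geq2$, and $H$ is irreducible,
has positive degree in $t$, and does not divide $G$.
For all but finitely many $x$, the polynomial $H(x,\cdot)$ is nonconstant and
has no zero in common with $\partial_tH(x,\cdot)$ or $G(x,\cdot)$.
Fix such a point $x_1\in(-1,1)$ and a zero $t_1$ of $H(x_1,\cdot)$.
This zero is real by Step~1. It is nonzero, because $0$ is not a multiple zero
of $J(x_1,\cdot)$. By \eqref{eq:PDE},
\begin{align*}
 0=\mathcal L(t^mJ)
 =H^{\rho-2}\Bigl[\rho(\rho-1)t^mG
 \bigl((1-x^2)(\partial_xH)^2+t^2(\partial_tH)^2\bigr)+HG_1\Bigr]
\end{align*}
for some $G_1\in\R[x,t]$. Hence the polynomial in brackets is identically
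zero. But it does not vanish at $(x_1,t_1)$. This proves the claim.

Thus $J(x,\cdot)$ has a multiple zero for only finitely many $x$.
By Lemma~\ref{lem:collision}, it has no positive multiple zero for $x>-1$.
By \eqref{eq:reflection}, it has no negative multiple zero for $x<1$.
Finally, (S) shows that $0$ is not a multiple zero and that the degree is at
least $d-1$. So $J(x,\cdot)$ is strictly hyperbolic for $-1<x<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(ii)}\label{sec:proof-ii}

Extend each eigenvector $u_j$ of \eqref{eq:bd} to $[0,K]$ by linear
interpolation between consecutive integers. We use the oscillation theorem for
Jacobi matrices \cite[Chapter~II, \S1]{GK} in the following form.

\begin{gktheorem}
The function $u_j$ has exactly $j$ zeros in $[0,K]$. They lie in $(0,K)$, and
$u_j$ changes sign at each of them. The zeros of $u_j$ and $u_{j+1}$ strictly
interlace.
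\end{gktheorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}~(ii)}]
Let $I=[0,K]$ and $\varphi_j=(-1)^{m+j}c_{m+j}u_{m+j}$.
Then (S) holds by the Gantmacher--Krein theorem, and
$J(x,t)=(-1)^m\mathscr J_{m,d}(\mathcal P;x,-t)$ for integers $x$.
By Proposition~\ref{prop:principle}, it remains to verify (M).

Take $\mu$ from \eqref{eq:spectrum}. If $m>0$, then $\lambda_m>0$, and so
$\mu>0$. Set
\begin{align*}
 \mathcal L=\mathcal A+A\theta^2+B\theta.
\end{align*}
By \eqref{eq:spectrum}, every function $V$ of the form \eqref{eq:V} satisfies
$\mathcal LV(t,x)=0$ for $t>0$ and $x\in\{0,\ldots,K\}$.

Suppose that $V=0$ on $\overline\Omega\setminus\Omega$ and that $V$ does not
vanish identically on $\Omega$. As before, we may assume that
$\max_{\overline\Omega}V>0$. Put $W=V+\varepsilon t^{\mu+d}$, and let $M$ be the
maximum of $W$ over $\overline\Omega$. If $\varepsilon>0$ is small enough, then
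$W<M$ on $\overline\Omega\setminus\Omega$. Hence $W(t_0,x_0)=M$ for some
$(t_0,x_0)\in\Omega$.

We may assume that $x_0$ is an integer. Indeed, suppose that $i<x_0<i+1$.
The function $W(t_0,\cdot)$ is affine on $[i,i+1]$ and has a local maximum at
$x_0$, so it equals $M$ on this interval.
The segment $\{t_0\}\times[i,i+1]$ therefore misses
$\overline\Omega\setminus\Omega$. Being connected, it lies in $\Omega$, and we
replace $x_0$ by $i$.

Since $W(t_0,\cdot)$ is affine on the unit intervals adjacent to $x_0$, we have
$W(t_0,x)\leq M$ at the neighbors $x$ of $x_0$ in $\{0,\ldots,K\}$.
Hence $\mathcal AW\leq0$ at $(t_0,x_0)$. At the same point, $\theta W=0$ and
$\theta^2W\leq0$. As $A\geq0$, we obtain
\begin{align*}
 0\geq\mathcal LW(t_0,x_0)=\varepsilon\lambda_{m+d}\,t_0^{\mu+d}>0,
\end{align*}
a contradiction. This proves (M), and the theorem follows.
\end{proof}

For $d=2$, condition \eqref{eq:spectrum} involves only three eigenvalues.
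This gives a criterion that needs no formula for the spectrum.

\begin{corollary}\label{cor:order2}
Let $\mathcal A$ be any birth--death matrix, and let $1\leq n\leq K-1$.
Suppose that
\begin{align*}
 \lambda_{n-1}+\lambda_{n+1}\geq2\lambda_n,\qquad
 \sqrt{\lambda_{n-1}}+\sqrt{\lambda_{n+1}}\leq2\sqrt{\lambda_n}.
\end{align*}
Let $c>0$. If $u_n(x)^2\geq c\,u_{n-1}(x)u_{n+1}(x)$ for $x=0$ and $x=K$, then
this inequality holds for all $x\in\{0,\ldots,K\}$.
\end{corollary}

\begin{proof}
Let $\chi$ be the polynomial of degree at most two with
$\chi(j)=\lambda_{n-1+j}$ for $j=0,1,2$. By the first hypothesis, its
coefficient of $z^2$ is nonnegative. Put
\begin{align*}
 \ell(z)=\sqrt{\lambda_{n-1}}
 +\bigl(\sqrt{\lambda_n}-\sqrt{\lambda_{n-1}}\bigr)z.
\end{align*}
Then $\ell(z)^2-\chi(z)=Cz(z-1)$, and $C\geq0$ by the second hypothesis.
At the zero $z_*\leq0$ of $\ell$, we get $\chi(z_*)\leq0\leq\chi(0)$.
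Thus $\chi(-\mu)=0$ for some $\mu\geq0$, and \eqref{eq:spectrum} holds with
$m=n-1$ and $d=2$.
Now apply Theorem~\ref{thm:main}~(ii) with $c_{n-1}=c$ and $c_n=c_{n+1}=1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:jacobi} and~\ref{thm:extended}}
\label{sec:applications}

\subsection{The endpoint polynomials}

The next lemma is contained in the classical count of the real zeros of
hypergeometric polynomials; see \cite[Section~6.72]{Szego}. We give a direct
argument.

\begin{lemma}\label{lem:endpoint}
Let $d\geq2$, $\sigma>0$, and $k>-\sigma$. Each of the polynomials
\begin{align*}
 F(t)=\sum_{j=0}^d\binom dj\frac{(\sigma+k)_j}{(\sigma)_j}\,t^j,\qquad
 G(y)=\sum_{j=0}^d\binom dj\frac{k^{\underline j}}{(\sigma)_j}\,y^j
\end{align*}
is hyperbolic if and only if $k\in\WW_d$.
\end{lemma}

\begin{proof}
Pfaff's transformation gives $F(t)=(1+t)^dG(t/(1+t))$, so it suffices to
consider $G$.

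Suppose that $k\in\WW_d$. In terms of the Laguerre polynomials,
\begin{align}\label{eq:laguerre}
 \sum_{j=0}^d\binom djk^{\underline j}y^j=d!\,y^dL_d^{(k-d)}(-1/y).
\end{align}
If $k\in\{0,\ldots,d-2\}$, then $L_d^{(k-d)}(z)$ is a constant multiple of
$z^{d-k}L_k^{(d-k)}(z)$ by \cite[Eq.~(5.2.1)]{Szego}, and so it is hyperbolic.
If $k>d-2$, then
\begin{align*}
 L_d^{(k-d)}=L_d^{(k-d+1)}-L_{d-1}^{(k-d+1)}
\end{align*}
is a real combination of two consecutive orthogonal polynomials, and it is
hyperbolic by \cite[Theorem~3.3.4]{Szego}.
In both cases \eqref{eq:laguerre} is hyperbolic. By Laguerre's theorem, so
is $G$.

Suppose that $k\notin\WW_d$. Then $k<d-2$, and all the numbers
$g_j=k^{\underline j}/(\sigma)_j$ are nonzero.
Since $0<d-2-k<d-2+\sigma$, we have
\begin{align*}
 \frac{g_{d-2}\,g_d}{g_{d-1}^2}
 =\Bigl(1+\frac1{d-2-k}\Bigr)\Bigl(1+\frac1{d-2+\sigma}\Bigr)^{-1}>1.
\end{align*}
Hence $G^{(d-2)}(y)$, which is a multiple of $g_{d-2}+2g_{d-1}y+g_dy^2$, has
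nonreal zeros. By Rolle's theorem, $G$ is not hyperbolic.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:jacobi}}]
Put $\sigma=\alpha+1+m$ and $k=\beta-\alpha$, so that $\sigma>0$ and
$\sigma+k>0$. We have $R_j(1)=1$ and
\begin{align}\label{eq:values}
 R_{m+j}(-1)=(-1)^{m+j}\frac{(\beta+1)_m}{(\alpha+1)_m}
 \cdot\frac{(\sigma+k)_j}{(\sigma)_j}.
\end{align}
Thus $\mathscr J_{m,d}(\mathcal R;1,t)=(1+t)^d$, while
$\mathscr J_{m,d}(\mathcal R;-1,t)$ is a nonzero multiple of $F(-t)$.
The assertions on $\mathcal R$ follow from Lemma~\ref{lem:endpoint} and
Theorem~\ref{thm:main}~(i).

By \cite[Section~9.5]{KLS}, the Hahn polynomials are the eigenvectors of
\eqref{eq:bd} with
\begin{align*}
 p_x=(x+\alpha+1)(K-x),\qquad q_x=x(K+\beta+1-x),\qquad
 \lambda_j=j(j+\alpha+\beta+1).
\end{align*}
Hence \eqref{eq:spectrum} holds with $A=1$, $B=\alpha+\beta+1$, and $\mu=m$.
Moreover, $Q_j(0)=1$, and $Q_j(K)=R_j(-1)$ by the Chu--Vandermonde identity.
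The endpoint polynomials are therefore the same as for $\mathcal R$, and
Theorem~\ref{thm:main}~(ii) applies.
\end{proof}

The other rows of Table~\ref{tab:families} are obtained in the same way.
For the second and third rows, apply Lemma~\ref{lem:endpoint} to $F$ with
$\sigma=m+1$ and $k=\alpha$, $\beta$, or $2\nu-1$.
The dual Hahn and Krawtchouk polynomials are eigenvectors of birth--death
matrices with $\lambda_j=j$; see \cite[Sections~9.6 and~9.11]{KLS}.
For the dual Hahn polynomials, apply the lemma to $G$ with
$\sigma=\alpha+1+m$ and $k=K+\beta-m>d-1$.
For the Krawtchouk polynomials, both endpoint sequences are geometric.

\subsection{Extended Tur\'an expressions}

We now pass from Jensen polynomials to the expressions \eqref{eq:turan}.

\begin{lemma}\label{lem:apolar}
Let $f(t)=\sum_{j=0}^{2n}\binom{2n}j\gamma_jt^j$, and set
\begin{align*}
 T(f)=\sum_{j=0}^{2n}\frac{(-1)^{n+j}\gamma_j\gamma_{2n-j}}{j!(2n-j)!}.
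\end{align*}
If $f$ is hyperbolic, then $T(f)\geq0$. If $f$ is strictly hyperbolic, then
$T(f)>0$.
\end{lemma}

\begin{proof}
Let $f$ be hyperbolic. For the first assertion, we may assume that
$\deg f=2n$, since we can multiply $f$ by a power of $1+\varepsilon t$ and let
$\varepsilon\to0$. Define
\begin{align*}
 \Phi(z)=\sum_{j=0}^{2n}(-1)^jf^{(j)}(w+z)f^{(2n-j)}(w).
\end{align*}
The derivative of this sum with respect to $w$ telescopes to zero, so $\Phi$
does not depend on $w$. Comparing $w=0$ with $w=-z$ shows that $\Phi$ is even.
It is a real polynomial of degree $2n$ with leading coefficient
$(2n)!\,\gamma_{2n}^2>0$.

If $z$ is not real, then the zeros of $f(\cdot+z)$ lie in a closed half-plane
that misses the real axis. By Grace's theorem, $\Phi(z)\neq0$.
Hence $\Phi$ is a positive multiple of $\prod_{i=1}^n(z^2-z_i^2)$ with real
$z_i$. Since $f^{(j)}(0)=(2n)!\,\gamma_j/(2n-j)!$, we conclude that
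\begin{align*}
 \bigl((2n)!\bigr)^2\,T(f)=(-1)^n\Phi(0)\geq0.
\end{align*}

If $f$ is strictly hyperbolic, then $T\geq0$ in a neighborhood of $f$.
Were $T(f)=0$, the gradient of $T$ would vanish at $f$. Since $T$ is a
nondegenerate quadratic form, this would force $f=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:extended}}]
The first assertion follows from Theorem~\ref{thm:jacobi} with $d=2n$ and
Lemma~\ref{lem:apolar}. The nonnegative integers lie in every $\WW_d$, so (a)
implies (b) by continuity in $x$.

For the converse, let $\sigma=\alpha+1+m$ and $k=\beta-\alpha$ again.
Ramanujan's product formula \cite[Section~4.3]{EMOT} reads
\begin{align*}
 {}_1F_1(\sigma+k;\sigma;t)\,{}_1F_1(\sigma+k;\sigma;-t)
 =\sum_{n\geq0}\frac{(\sigma+k)_n(-k)_n}{n!\,(\sigma)_n(\sigma)_{2n}}\,t^{2n}.
\end{align*}
Together with \eqref{eq:values}, it gives
\begin{align}\label{eq:Tendpoint}
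 \mathscr T_{m,n}(\mathcal R;-1)
 =\left(\frac{(\beta+1)_m}{(\alpha+1)_m}\right)^2
 \frac{(\sigma+k)_n}{n!\,(\sigma)_n(\sigma)_{2n}}\;k^{\underline n}.
\end{align}
If $k\notin\mathbb Z_{\geq0}$, then $k^{\underline n}<0$ for the least $n\geq1$
with $n-1>k$. Hence (b) implies (a).

Finally, a nonzero real power series $\sum_j\gamma_jt^j/j!$ belongs to the
Laguerre--P\'olya class if and only if $\sum_j\binom dj\gamma_jt^j$ has only
real zeros or vanishes for every $d$; see P\'olya and Schur \cite{PS}.
By Theorem~\ref{thm:jacobi} with $m=0$, statement (c) is therefore equivalent
to $\beta-\alpha\in\bigcap_{d\geq2}\WW_d=\mathbb Z_{\geq0}$.
\end{proof}

\section*{Declaration of Generative AI}
The arguments and the text of this manuscript were produced by an AI system.

\end{document}
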